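\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Pos}{Pos}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\lan}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Resolvability at singular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

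\begin{abstract}
For a cardinal $\lambda$, a topological space is $\lambda$-resolvable if it has $\lambda$ pairwise disjoint dense subsets. We write $\res(X)$ for the least $\lambda$ such that $X$ is not $\lambda$-resolvable, and we determine which cardinals are of this form. We prove in ZFC that:
\begin{enumerate}
\item If $\lambda$ is singular and $X$ is $\mu$-resolvable for all $\mu<\lambda$, then $X$ is $\lambda$-resolvable. This solves a problem posed by Juh\'asz, Soukup and Szentmikl\'ossy in 2006.
\item Consequently, the infinite values of $\res(X)$ are exactly the uncountable regular cardinals.
\item If $\kappa$ is regular and each of $\kappa$ many ideals on a set has $\min\{2^\kappa,\kappa^{++}\}$ disjoint positive sets, then one can choose pairwise disjoint positive sets, one for each ideal. The ideals need not be countably complete.
\end{enumerate}
\end{abstract}

\maketitle

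\section{Introduction}

This paper is about the number of pairwise disjoint dense sets that a topological space can carry. Following Hewitt~\cite{Hewitt} and Ceder~\cite{Ceder}, a space $X$ is \emph{$\lambda$-resolvable} if it has $\lambda$ pairwise disjoint dense subsets. Our spaces are nonempty, and no separation axioms are assumed. Let $\res(X)$ be the least cardinal $\lambda$ for which $X$ is not $\lambda$-resolvable. A basic question is which limit cardinals can be of the form $\res(X)$. In other words, when does $\mu$-resolvability for all $\mu<\lambda$ imply $\lambda$-resolvability?

Illanes~\cite{Illanes} proved this implication for $\lambda=\omega$, and Bhaskara Rao extended it to all $\lambda$ of countable cofinality (see~\cite{JSS}). Juh\'asz, Soukup and Szentmikl\'ossy~\cite{JSS} showed that it fails at every uncountable regular $\lambda$. They asked whether it holds in the remaining case, that of singular cardinals of uncountable cofinality. Resolvability at such cardinals has been obtained under additional hypotheses on the space, such as small spread~\cite{JSS2} or the existence of complete accumulation points~\cite{Lipin}. As far as we know, the general problem has remained open, with no consistency result in either direction. We show that the answer is positive.

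The problem resembles the theorem of Erd\H{o}s and Tarski~\cite{ET} that a Boolean algebra with antichains of all sizes below a singular $\lambda$ has one of size $\lambda$. In a quotient $\p(X)/\calI$, however, that theorem only produces sets which are disjoint modulo $\calI$. The usual way of making them disjoint requires $\calI$ to be sufficiently complete, and the nowhere dense ideal need not be even countably complete. The difference matters: Juh\'asz, Shelah and Soukup~\cite{JShS} constructed spaces which are not $\omega_1$-resolvable, but have arbitrarily many dense sets with pairwise nowhere dense intersections.

Our setup resembles the analysis of maximal independent families by Kunen~\cite{Kunen} and by Eskew and Fischer~\cite{EF}. There, a failure of splitting is localized to one condition, expressed as a property of the \emph{density ideal}, and then studied in the generic extension by the poset of Boolean combinations. In Section~\ref{section.density}, we define an analogous ideal for arbitrary spaces. The generic ideal is no longer prime, and resolvability is measured by the number of its positive pieces in a ground model partition (see Lemma~\ref{transfer}).

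In Section~\ref{section.evasive}, we construct the combinatorial object which takes the place of completeness. It is a coloring of the edges of a complete graph with $\kappa$ colors, such that every cycle repeats a color, while under every coloring of the vertices some edge has the color of both of its endpoints. For regular $\kappa$, techniques of Shelah~\cite{Sh351,ShCA} allow us to do with $\kappa^{++}$ vertices, whatever the value of $2^\kappa$.

Section~\ref{section.refinement} contains the first application (see Theorem~\ref{refinement}):

\begin{thm*}
Let $\kappa$ be regular and let $\lan\calI_\xi:\xi<\kappa\ra$ be ideals on a set $Z$, each having $\min\{2^\kappa,\kappa^{++}\}$ pairwise disjoint positive sets. Then there are pairwise disjoint sets $B_\xi\subseteq Z$ with $B_\xi\notin\calI_\xi$ for all $\xi<\kappa$.
\end{thm*}

The closest earlier results that we know of concern either sufficiently complete ideals, as in Baumgartner--Hajnal--M\'at\'e~\cite{BHM} and Taylor~\cite{Taylor}, or disjointness in a Boolean algebra, as in Balcar--Vojt\'a\v{s}~\cite{BV}. We also show that $\kappa$ disjoint positive sets are never enough, so the bound is optimal when $2^\kappa=\kappa^+$.

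In Section~\ref{section.singular}, we run the same argument with a coloring that lives in the generic extension, and obtain the main result (see Theorem~\ref{main}):

\begin{thm*}
If $\lambda$ is singular and $X$ is $\mu$-resolvable for every $\mu<\lambda$, then $X$ is $\lambda$-resolvable.
\end{thm*}

In Section~\ref{section.spectrum}, we combine this with the earlier results to list all possible values of $\res(X)$, and we draw consequences for ideals and independent families. Section~\ref{section.questions} collects some questions.

\section{Resolvability and density ideals}
\label{section.density}

By an \emph{ideal} we mean a nonempty family of sets closed under subsets and finite unions. Sets outside the ideal are \emph{positive}. For a space $X$, let $\bbP_X$ be the poset of its nonempty open sets, ordered by inclusion. Two conditions are compatible just when they intersect, and generic filters are closed under finite intersections. As usual, arguments about generic extensions of $V$ abbreviate arguments about the forcing relation, and we omit checks on names for ground model objects.

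\begin{defi}
Let $G\subseteq\bbP_X$ be generic over $V$.
\begin{enumerate}
\item The \emph{generic density ideal} is
$$\calI_G=\{A\in\p(X)^V:(\exists U\in G)\ A\cap U=\emptyset\}.$$
\item For a partial function $f\in V$ on $X$, we let
$$\Pos_G(f)=\{i\in\ran f:f^{-1}\{i\}\notin\calI_G\}.$$
\end{enumerate}
\end{defi}

Clearly $\calI_G$ is an ideal of the Boolean algebra $\p(X)^V$. For $U\in\bbP_X$ and $A\subseteq X$, we have
\begin{equation}\label{eq.dense}
U\Vdash A\notin\calI_{\dot G}\quad\Longleftrightarrow\quad A\cap U\text{ is dense in }U.
\end{equation}
Indeed, a nonempty open $W\subseteq U$ which misses $A$ forces $A\in\calI_{\dot G}$. Conversely, if $U,W\in G$ and $W$ misses $A$, then $U\cap W$ is a nonempty open subset of $U$ which misses $A$.

\begin{remark}\label{free}
Let $\nu$ be an infinite regular cardinal. A family $\calF\subseteq\p(X)$ is \emph{$\nu$-free} if for every partial function $p:\calF\to2$ of size $<\nu$, the Boolean combination
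$$X_p=\{x\in X:(\forall A\in\operatorname{dom}p)\ (x\in A\leftrightarrow p(A)=1)\}$$
is nonempty. The sets $X_p$ form a base of a topology. For this topology, the sets which every condition forces into $\calI_{\dot G}$ make up the density ideal $\calI_\calF$ of~\cite{EF}. The family $\calF$ is densely maximal in the sense of~\cite{EF} exactly when $\calI_{\dot G}$ is forced to be prime.
\end{remark}

The next lemma lets us count dense sets in the generic extension, even when cardinals are collapsed. Its last step is the gluing along a maximal antichain by which Kunen~\cite{Kunen} passes from maximality to dense maximality.

\begin{lem}\label{transfer}
For a space $X$ and an infinite cardinal $\lambda$, the following are equivalent:
\begin{enumerate}
\item $X$ is $\lambda$-resolvable.
\item $\bbP_X$ forces that for some partial function $f\in V$ on $X$, there is an injection of $\lambda$ into $\Pos_{\dot G}(f)$.
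\end{enumerate}
\end{lem}

\begin{proof}
If $X$ is $\lambda$-resolvable, take $f:X\to\lambda$ with all fibers dense. By (\ref{eq.dense}), it is forced that $\Pos_{\dot G}(f)=\lambda$.

Now assume (2). Choose a maximal antichain $\calU\subseteq\bbP_X$ such that for each $U\in\calU$ there are a partial function $f$ on $X$ and a name $\dot h$ with
$$U\Vdash\dot h:\lambda\to\Pos_{\dot G}(f)\text{ is injective}.$$
Fix such $U$, $f$ and $\dot h$. For $\alpha<\lambda$ and $i\in\ran f$, let $O_{\alpha,i}$ be the union of all conditions $W\subseteq U$ which force $\dot h(\alpha)=i$. Put
$$D^U_\alpha=\bigcup_{i\in\ran f}\left(f^{-1}\{i\}\cap O_{\alpha,i}\right).$$
Suppose $x\in D^U_\alpha\cap D^U_\beta$, and let $i=f(x)$. Then one neighborhood of $x$ forces $\dot h(\alpha)=i$ and another forces $\dot h(\beta)=i$. Their intersection is a condition below $U$, so $\alpha=\beta$.

To see that $D^U_\alpha$ is dense in $U$, note that every condition below $U$ has an extension $W$ forcing $\dot h(\alpha)=i$ for some $i$. Then $W\subseteq O_{\alpha,i}$, and $W$ meets $f^{-1}\{i\}$ by (\ref{eq.dense}).

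The members of $\calU$ are pairwise disjoint and their union is dense. So the sets $\bigcup_{U\in\calU}D^U_\alpha$, for $\alpha<\lambda$, are pairwise disjoint and dense in $X$.
\end{proof}

\section{Evasive families}
\label{section.evasive}

Throughout this section, $\kappa$ is an infinite cardinal. For distinct functions $a,b$ on $\kappa$, let $d(\{a,b\})$ be the least $\xi$ such that $a(\xi)\neq b(\xi)$. A cycle in an edge-colored graph is \emph{rainbow} if its edges have pairwise distinct colors. Cycles are always finite.

\begin{defi}\hfill
\begin{enumerate}
\item A set $J$ of functions from $\kappa$ to the ordinals is \emph{$\kappa$-evasive} if for every ordinal-valued function $F$ on $\{b\restriction\xi:b\in J,\ \xi<\kappa\}$, there is $b\in J$ such that $b(\xi)\neq F(b\restriction\xi)$ for all $\xi<\kappa$.
\item $\theta_\kappa$ is the least size of a $\kappa$-evasive family.
\end{enumerate}
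\end{defi}

The set ${}^\kappa2$ is $\kappa$-evasive, since a suitable $b$ can be defined from $F$ by recursion. Thus $\theta_\kappa$ is defined and $\theta_\kappa\leq2^\kappa$.

\begin{lem}\label{coloring}
Suppose $J$ is $\kappa$-evasive. Then the coloring $d:[J]^2\to\kappa$ has the following properties:
\begin{enumerate}
\item\label{norainbow} There are no rainbow cycles.
\item\label{match} For every $\rho:J\to\kappa$, there are distinct $a,b\in J$ such that
$$\rho(a)=\rho(b)=d(\{a,b\}).$$
\end{enumerate}
In particular, $\theta_\kappa>\kappa$.
\end{lem}

\begin{proof}
Let $\xi$ be the least color occurring on a given cycle. As we go around the cycle, the value of the current vertex at $\xi$ changes exactly at the edges of color $\xi$. It cannot change just once, so $\xi$ occurs at least twice.

Suppose $\rho$ is a counterexample to (\ref{match}). Then whenever $\rho(a)=\rho(b)=\xi$ and $a\restriction\xi=b\restriction\xi$, we have $a(\xi)=b(\xi)$. So there is a function $F$ such that $F(a\restriction\rho(a))=a(\rho(a))$ for all $a\in J$. This contradicts evasiveness. Finally, (\ref{match}) implies that no $\rho:J\to\kappa$ is injective.
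\end{proof}

In the terminology of Hell and Zhu~\cite{HZ}, property (\ref{match}) says that no vertex coloring is adapted to $d$. Property (\ref{norainbow}) will be used through a standard fact about forests.

\begin{lem}\label{forest}
Suppose $\lan e_i:i\in I\ra$ are distinct two-element sets which form a graph without cycles. Then there is an injective function $v$ on $I$ such that $v(i)\in e_i$ for all $i$.
\end{lem}

\begin{proof}
Choose a root in each connected component, and let $v(i)$ be the endpoint of $e_i$ farther from the root. Then $e_i$ is the first edge on the unique path from $v(i)$ to the root, so $v(i)$ determines $i$.
\end{proof}

For the main theorem we need $\theta_{\cf(\lambda)}<\lambda$ for every singular $\lambda$, so the bound $2^\kappa$ does not suffice. The two claims in the next proof are versions of Shelah's constructions of partial squares~\cite{Sh351} and of club guessing sequences~\cite[Chapter III]{ShCA}. We include their proofs.

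\begin{thm}\label{evasive}
If $\kappa$ is regular, then $\theta_\kappa\leq\kappa^{++}$. If $\kappa$ is singular, then $\theta_\kappa\leq\kappa^{+++}$.
\end{thm}

\begin{proof}
Restricting the members of a $\kappa^+$-evasive family to $\kappa$ gives a $\kappa$-evasive family. So the second statement follows from the first. Let $\kappa$ be regular and let $\theta=\kappa^{++}$.

\begin{claim}\label{coherent}
There are a stationary set $S\subseteq\{\alpha<\theta:\cf(\alpha)=\kappa\}$ and sets $M_\beta\subseteq\beta$ of size at most $\kappa$, for $\beta<\theta$, such that for every $\alpha\in S$:
\begin{enumerate}
\item $M_\alpha$ is cofinal in $\alpha$.
\item $M_\alpha\cap\beta=M_\beta$ for all $\beta\in M_\alpha$.
\end{enumerate}
\end{claim}

\begin{proof}
For each $\alpha<\theta$, fix an injection $\pi_\alpha:\alpha\to\kappa^+$. For $\delta<\kappa^+$, let $M_{\alpha,\delta}=\{\beta<\alpha:\pi_\alpha(\beta)<\delta\}$. If $\beta<\alpha$, then $\lan M_{\alpha,\delta}\cap\beta:\delta<\kappa^+\ra$ and $\lan M_{\beta,\delta}:\delta<\kappa^+\ra$ are continuous increasing sequences of sets of size at most $\kappa$ with the same union. Hence they agree on a club of $\delta$. By taking a diagonal intersection, we get for each $\alpha$ a club of $\delta<\kappa^+$ such that $M_{\alpha,\delta}\cap\beta=M_{\beta,\delta}$ for all $\beta\in M_{\alpha,\delta}$.

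If $\cf(\alpha)=\kappa$, choose $\delta_\alpha$ in this club so large that $M_{\alpha,\delta_\alpha}$ is cofinal in $\alpha$. Since $\kappa^+<\theta$, the map $\alpha\mapsto\delta_\alpha$ has a constant value $\delta$ on a stationary set $S$. Let $M_\beta=M_{\beta,\delta}$ for all $\beta<\theta$.
\end{proof}

For $\alpha,\beta<\theta$ and a club $E\subseteq\theta$, define
$$I_\beta=\{\gamma\leq\beta:M_\beta\subseteq\gamma\},\qquad M_\alpha^E=\{\beta\in M_\alpha:I_\beta\cap E\neq\emptyset\}.$$
Let $\acc(E)$ be the set of limit points of $E$ below $\theta$. Note that $E'\subseteq E$ implies $M^{E'}_\alpha\subseteq M^E_\alpha$, and that
\begin{equation}\label{eq.coherent}
M^E_\alpha\cap\beta=M^E_\beta\quad\text{whenever }\alpha\in S\text{ and }\beta\in M_\alpha.
\end{equation}
If $\alpha\in S$, $\gamma<\alpha$ and $\beta=\min(M_\alpha\setminus\gamma)$, then $M_\beta=M_\alpha\cap\beta\subseteq\gamma$, so $\gamma\in I_\beta$. It follows that for $\alpha\in S\cap\acc(E)$, the set $M^E_\alpha$ is cofinal in $\alpha$, and so has order type at least $\kappa$.

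\begin{claim}\label{guess}
There is a club $E\subseteq\theta$ such that for every club $E'\subseteq E$, some $\alpha\in S\cap\acc(E)$ satisfies $M^{E'}_\alpha=M^E_\alpha$.
\end{claim}

\begin{proof}
If not, then taking intersections at limit stages, we can build a decreasing sequence of clubs $\lan E_i:i<\kappa^+\ra$ such that $M^{E_{i+1}}_\alpha\subsetneq M^{E_i}_\alpha$ for all $\alpha\in S\cap\acc(E_i)$. The intersection of these clubs is a club, so it has a limit point $\alpha\in S$. Then $\lan M_\alpha^{E_i}:i<\kappa^+\ra$ is a strictly decreasing sequence of subsets of $M_\alpha$. This is impossible, as $|M_\alpha|\leq\kappa$.
\end{proof}

Fix such an $E$. For a set of ordinals $M$ with increasing enumeration $\lan\gamma_\eta:\eta<\tau\ra$, let $\odd(M)=\lan\gamma_{2\cdot\xi+1}:2\cdot\xi+1<\tau\ra$. For $\alpha\in S\cap\acc(E)$, let
$$b_\alpha=\odd(M^E_\alpha)\restriction\kappa.$$
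This is a function from $\kappa$ to $\theta$. We show that $J=\{b_\alpha:\alpha\in S\cap\acc(E)\}$ is $\kappa$-evasive.

Let $F$ be given. Since the members of $J$ take values below $\theta$, we may assume that $F$ does too. Define $F':\theta\to\theta$ by $F'(\beta)=F(\odd(M^E_\beta))$ if this is defined, and $F'(\beta)=0$ otherwise. Let $E'$ be the club of all $\gamma\in E$ which are closed under $F'$, and let $\alpha$ be given by Claim~\ref{guess}.

Fix $\xi<\kappa$, and let $\beta<\beta'$ be the elements of $M^E_\alpha$ with indices $2\cdot\xi$ and $2\cdot\xi+1$. Then $b_\alpha(\xi)=\beta'$, and $b_\alpha\restriction\xi=\odd(M^E_\beta)$ by (\ref{eq.coherent}). Since $\beta'\in M^{E'}_\alpha$, there is $\gamma\in I_{\beta'}\cap E'$. We have $\beta\in M_\alpha\cap\beta'=M_{\beta'}\subseteq\gamma$, and therefore
$$F(b_\alpha\restriction\xi)=F'(\beta)<\gamma\leq\beta'=b_\alpha(\xi).$$
As $\xi$ was arbitrary and $|J|\leq\theta$, the proof is complete.
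\end{proof}

\section{Disjoint refinements}
\label{section.refinement}

The following argument shows the use of evasive families in its simplest form. We make $\theta_\kappa$ attempts at a disjoint refinement simultaneously, arranged so that they cannot all fail.

\begin{thm}\label{refinement}
Let $\kappa$ be infinite and let $\lan\calI_\xi:\xi<\kappa\ra$ be ideals on a set $Z$, each having $\theta_\kappa$ pairwise disjoint positive sets. Then there are pairwise disjoint sets $B_\xi\subseteq Z$ with $B_\xi\notin\calI_\xi$ for all $\xi<\kappa$.
\end{thm}

\begin{proof}
Let $J$ be $\kappa$-evasive of size $\theta_\kappa$, and let $P_\xi=\{e\in[J]^2:d(e)=\xi\}$. Since $|P_\xi|\leq\theta_\kappa$, there is a partial function $e_\xi$ from $Z$ to $P_\xi$ such that $e_\xi^{-1}\{e\}\notin\calI_\xi$ for all $e\in P_\xi$.

Fix $z\in Z$. The edges $e_\xi(z)$, for those $\xi$ for which they are defined, have distinct colors. By Lemma~\ref{coloring}(\ref{norainbow}), they form a graph without cycles. By Lemma~\ref{forest}, there is an injective function $v_z$, defined at the same $\xi$, with $v_z(\xi)\in e_\xi(z)$. For $a\in J$ and $\xi<\kappa$, put
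$$B^a_\xi=\{z\in Z:v_z(\xi)\text{ is defined and equal to }a\}.$$
For each $a$, the sets $\lan B^a_\xi:\xi<\kappa\ra$ are pairwise disjoint, because each $v_z$ is injective.

Suppose that none of these sequences is as required. Choose $\rho:J\to\kappa$ with $B^a_{\rho(a)}\in\calI_{\rho(a)}$ for all $a$. By Lemma~\ref{coloring}(\ref{match}), there are $\xi<\kappa$ and $e=\{a,b\}\in P_\xi$ such that $\rho(a)=\rho(b)=\xi$. But then
$$e_\xi^{-1}\{e\}\subseteq B^a_\xi\cup B^b_\xi\in\calI_\xi,$$
contrary to the choice of $e_\xi$.
\end{proof}

A dense maximality argument shows that $\theta_\kappa$ cannot be replaced by $\kappa$.

\begin{prop}\label{sharp}
For every infinite $\kappa$, there are $\kappa$ ideals on a set, each having $\kappa$ pairwise disjoint positive sets, for which the conclusion of Theorem~\ref{refinement} fails.
\end{prop}

\begin{proof}
Let $Z={}^{<\omega}\kappa$, and for $t\in Z$ let $Z_t=\{s\in Z:t\subseteq s\}$. By Zorn's Lemma, there is an ideal $\calI$ on $Z$ which is maximal among those containing no $Z_t$. By maximality, for every $B\notin\calI$ there is $t$ with $Z_t\setminus B\in\calI$. By extending $t$, we can take it to be nonempty.

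Let $\calI_t=\{B\subseteq Z:B\cap Z_t\in\calI\}$. The sets $Z_{t^\frown\lan\alpha\ra}$, for $\alpha<\kappa$, are pairwise disjoint and $\calI_t$-positive. Suppose $\lan B_t:t\in Z\ra$ are pairwise disjoint and $B_\emptyset\notin\calI_\emptyset=\calI$. Take $t\neq\emptyset$ with $Z_t\setminus B_\emptyset\in\calI$. Then $B_t\cap Z_t\subseteq Z_t\setminus B_\emptyset$, so $B_t\in\calI_t$.
\end{proof}

Theorem~\ref{refinement} also shows that sufficiently far above the density of a space, resolvability can be checked one point at a time.

\begin{cor}
Suppose $\kappa$ is infinite, $\{x_\xi:\xi<\kappa\}$ is dense in $X$, and $\mu\geq\theta_\kappa$. If for each $\xi$ there are $\mu$ pairwise disjoint sets having $x_\xi$ in their closures, then $X$ is $\mu$-resolvable.
\end{cor}

\begin{proof}
Let $\lan A^\xi_i:i<\mu\ra$ be such sets for $x_\xi$. Let $\calI_\xi$ consist of all $B\subseteq X$ such that $x_\xi\in\overline{B\cap A^\xi_i}$ for fewer than $\mu$ many $i$. This is an ideal, and by partitioning $\mu$ into $\mu$ sets of size $\mu$, we see that it has $\mu$ disjoint positive sets. Let $\lan B_\xi:\xi<\kappa\ra$ be given by Theorem~\ref{refinement}. Each $B_\xi$ has pairwise disjoint subsets $\lan B_{\xi,\alpha}:\alpha<\mu\ra$ with $x_\xi$ in their closures. The sets $\bigcup_{\xi<\kappa}B_{\xi,\alpha}$, for $\alpha<\mu$, are pairwise disjoint and dense.
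\end{proof}

\section{Singular compactness}
\label{section.singular}

We would like to apply the argument for Theorem~\ref{refinement} to the generic density ideal. The difficulty is that the function $\rho$ recording the failures will lie in $V[G]$, where a ground model family need not remain evasive. So the coloring has to be chosen in $V[G]$, while the partitions have to be built in $V$. We let each point of $X$ use only the part of the coloring that is decided by its neighborhoods. Since cycles are finite and the neighborhoods of a point are closed under finite intersections, that part still has no rainbow cycles.

\begin{thm}\label{main}
Suppose $\lambda$ is a singular cardinal and $X$ is $\mu$-resolvable for every $\mu<\lambda$. Then $X$ is $\lambda$-resolvable.
\end{thm}

\begin{proof}
Let $\Lambda$ be the set of infinite cardinals of $V$ below $\lambda$. For each $\mu\in\Lambda$, use $\mu$-resolvability to fix in $V$ functions
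$$e_\mu:X\to[\mu]^2\quad\text{and}\quad g_\mu:X\to\mu$$
such that for all $e\in[\mu]^2$ and $i<\mu$, the set
$$D_{\mu,e,i}=\{x\in X:e_\mu(x)=e\text{ and }g_\mu(x)=i\}$$
is dense. Let $G\subseteq\bbP_X$ be an arbitrary generic filter. By Lemma~\ref{transfer}, it is enough to find a partial function $f\in V$ on $X$ such that $|\Pos_G(f)|\geq|\lambda|$ in $V[G]$.

If $\lambda$ is not a cardinal in $V[G]$, let $\mu=|\lambda|^{V[G]}$. Then $\mu\in\Lambda$ and $\Pos_G(g_\mu)=\mu$, so $f=g_\mu$ works.

Assume from now on that $\lambda$ is a cardinal in $V[G]$, and work there. Since $\lambda$ is still singular, it is a limit cardinal. Let $\kappa=\cf(\lambda)$ and $\theta=\theta_\kappa$, both computed in $V[G]$. By Theorem~\ref{evasive}, $\theta\leq\kappa^{++}<\lambda$. Fix a one-to-one enumeration $\lan b_\alpha:\alpha<\theta\ra$ of a $\kappa$-evasive family, and a strictly increasing sequence of cardinals $\lan\lambda_\xi:\xi<\kappa\ra$ cofinal in $\lambda$, with $\lambda_0\geq\theta$. Define $c:[\theta]^2\to\Lambda$ by
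$$c(\{\alpha,\beta\})=\lambda_{d(\{b_\alpha,b_\beta\})}.$$
By Lemma~\ref{coloring}(\ref{norainbow}), $c$ has no rainbow cycles. Fix a name $\dot c$ for $c$ and a condition $U\in G$ which forces that $\dot c$ is a function from $[\theta]^2$ to $\Lambda$ with no rainbow cycles.

Now return to $V$. For $x\in U$ and $\mu\in\Lambda$, say that $\mu$ is \emph{active at $x$} if $e_\mu(x)\in[\theta]^2$ and there is an open set $W$ such that
$$x\in W\subseteq U\quad\text{and}\quad W\Vdash\dot c(e_\mu(x))=\mu.$$
Let $\Lambda_x$ be the set of all $\mu$ which are active at $x$.

\begin{claim}\label{acyclic}
For each $x\in U$, the edges $e_\mu(x)$, for $\mu\in\Lambda_x$, are distinct and form a graph without cycles.
\end{claim}

\begin{proof}
Let $\mu_0,\dots,\mu_n\in\Lambda_x$ be distinct, with witnesses $W_0,\dots,W_n$. The set $W_0\cap\dots\cap W_n$ contains $x$, so it is a condition below $U$. It forces that $\dot c$ gives the edges $e_{\mu_0}(x),\dots,e_{\mu_n}(x)$ the distinct colors $\mu_0,\dots,\mu_n$. By the choice of $U$, these edges are distinct and do not form a cycle.
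\end{proof}

Still in $V$, use Lemma~\ref{forest} to choose for each $x\in U$ an injection $v_x:\Lambda_x\to\theta$ with $v_x(\mu)\in e_\mu(x)$. For each $\alpha<\theta$, define a function $f_\alpha$ on $\{x\in U:\alpha\in\ran v_x\}$ by
$$f_\alpha(x)=(\mu,g_\mu(x)),\quad\text{where }\mu=v_x^{-1}(\alpha).$$
The sequence $\lan f_\alpha:\alpha<\theta\ra$ belongs to $V$. Thus the next claim finishes the proof.

\begin{claim}
In $V[G]$, there is $\alpha<\theta$ such that $|\Pos_G(f_\alpha)|\geq\lambda$.
\end{claim}

\begin{proof}
Suppose not. In $V[G]$, choose $\rho:\theta\to\kappa$ such that $|\Pos_G(f_\alpha)|<\lambda_{\rho(\alpha)}$ for all $\alpha$. By Lemma~\ref{coloring}(\ref{match}), there are $\xi<\kappa$ and distinct $\alpha,\beta<\theta$ with
$$\rho(\alpha)=\rho(\beta)=d(\{b_\alpha,b_\beta\})=\xi.$$
Let $e=\{\alpha,\beta\}$ and $\mu=\lambda_\xi=c(e)$. Since $\mu$ is an infinite cardinal of $V[G]$,
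\begin{equation}\label{eq.small}
|\Pos_G(f_\alpha)\cup\Pos_G(f_\beta)|<\mu.
\end{equation}
Note that $e\in[\mu]^2$, as $\theta\leq\mu$. Take $W\in G$ such that $W\subseteq U$ and $W\Vdash\dot c(e)=\mu$.

Let $i<\mu$. If $x\in W\cap D_{\mu,e,i}$, then $W$ witnesses that $\mu$ is active at $x$, and $v_x(\mu)$ is either $\alpha$ or $\beta$. Hence
$$W\cap D_{\mu,e,i}\subseteq f_\alpha^{-1}\{(\mu,i)\}\cup f_\beta^{-1}\{(\mu,i)\}.$$
The set on the left is dense in $W$, so by (\ref{eq.dense}) it is not in $\calI_G$. Since $\calI_G$ is an ideal, one of the two fibers on the right is not in $\calI_G$ either. As $i$ was arbitrary,
$$\{\mu\}\times\mu\subseteq\Pos_G(f_\alpha)\cup\Pos_G(f_\beta),$$
which contradicts (\ref{eq.small}).
\end{proof}

We have verified condition (2) of Lemma~\ref{transfer}, so $X$ is $\lambda$-resolvable.
\end{proof}

\begin{remark}
The proof makes no distinction between countable and uncountable cofinality, and it does not rely on the theorem of Bhaskara Rao. It has to cover both cases, since $\bbP_X$ may change the cofinality of $\lambda$ to $\omega$.
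\end{remark}

\section{The spectrum of resolvability}
\label{section.spectrum}

We can now describe the range of the function $\res$. We use three earlier results.

\begin{thm}\label{known}\hfill
\begin{enumerate}
\item\label{illanes} \textup{(Illanes~\cite{Illanes})} A space which is $n$-resolvable for all $n<\omega$ is $\omega$-resolvable.
\item\label{finite} \textup{(See van Douwen~\cite{vD})} For $1\leq n<\omega$, there is a countable zero-dimensional Hausdorff space which is $n$-resolvable but not $(n+1)$-resolvable.
\item\label{regular} \textup{(Juh\'asz--Soukup--Szentmikl\'ossy~\cite{JSS})} For every uncountable regular $\lambda$, there is a zero-dimensional Hausdorff space which is $\mu$-resolvable for all $\mu<\lambda$ but not $\lambda$-resolvable.
\end{enumerate}
\end{thm}

\begin{cor}\label{spectrum}
For a cardinal $\lambda$, the following are equivalent:
\begin{enumerate}
\item $\lambda=\res(X)$ for some space $X$.
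\item $\lambda=\res(X)$ for some zero-dimensional Hausdorff space $X$.
\item Either $2\leq\lambda<\omega$, or $\lambda$ is regular and uncountable.
\end{enumerate}
\end{cor}

\begin{proof}
Every space is $1$-resolvable. The value $\omega$ is excluded by Theorem~\ref{known}(\ref{illanes}), and singular values are excluded by Theorem~\ref{main}. The remaining values are realized by parts (\ref{finite}) and (\ref{regular}) of Theorem~\ref{known}.
\end{proof}

As a special case, the Erd\H{o}s--Tarski theorem holds for families of positive sets which are literally disjoint, with no assumption on the ideal.

\begin{cor}
Suppose $\calI$ is an ideal on a set $Z$ and $\lambda$ is singular. If there are $\mu$ pairwise disjoint $\calI$-positive sets for every $\mu<\lambda$, then there are $\lambda$ pairwise disjoint $\calI$-positive sets.
\end{cor}

\begin{proof}
The hypothesis implies $Z\notin\calI$. The dual filter of $\calI$, together with the empty set, is a topology on $Z$ whose dense sets are exactly the $\calI$-positive sets. Apply Theorem~\ref{main}.
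\end{proof}

Finally, we return to independent families. Say that a partition of $X$ is \emph{independent over} a $\nu$-free family $\calF\subseteq\p(X)$ if each piece meets each Boolean combination $X_p$. The family $\calF$ is maximal just when there is no such partition into two pieces. So the sizes of these partitions measure how far $\calF$ is from being maximal.

\begin{cor}
Suppose $\calF$ is $\nu$-free and $\lambda$ is singular. If for every nonzero $\mu<\lambda$ some partition into $\mu$ pieces is independent over $\calF$, then so is some partition into $\lambda$ pieces.
\end{cor}

\begin{proof}
A partition is independent over $\calF$ exactly when its pieces are dense in the topology of Remark~\ref{free}. Apply Theorem~\ref{main}, and add any leftover points to one of the dense sets.
\end{proof}

\section{Questions}
\label{section.questions}

The bounds in Sections~\ref{section.evasive} and~\ref{section.refinement} leave a gap when GCH fails.

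\begin{enumerate}
\item Does ZFC prove Theorem~\ref{refinement} with $\kappa^+$ in place of $\theta_\kappa$? By Proposition~\ref{sharp}, this would be optimal.
\item Is it consistent that $\theta_\kappa=\kappa^{++}$ for some uncountable regular $\kappa$?
\item Does ZFC prove $\theta_\kappa\leq\kappa^{++}$ for singular $\kappa$?
\end{enumerate}

\end{document}
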